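\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Exact multiplicity for noncoercive elliptic equations\\ with quadratic growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dirichlet problem for $-\Delta u=\lambda c(x)u+\mu(x)|Du|^2+h(x)$, with $c\gneqq0$ and $\mu\ge\mu_1>0$, is known to have at least two solutions for small $\lambda>0$ if it is solvable for $\lambda=0$. We prove that it then has exactly two, and that otherwise it has none for small $\lambda>0$. The result extends to fully nonlinear operators, which need not be convex. For convex operators we allow $c$ to change sign, obtain an exact Ambrosetti-Prodi alternative on bounded sets of data, and compute the blow-up constant of the upper solution. The main step is a nodal domain argument which shows that any two solutions are ordered, although the linearized equations have no uniform bound on their coefficients.
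\end{abstract}

\section{Introduction}

This paper is about the number of solutions of
\begin{equation}\tag{$P_\lambda$}
-F(x,Du,D^2u)=\lambda c(x)u+\langle M(x)Du,Du\rangle+h(x)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\RR^n$, $n\ge2$, is a bounded $C^{1,1}$-domain, $F$ is uniformly elliptic and $M$ is positive definite. The model is $F=\Delta$, $M=\mu(x)I$.

The theory of $(P_\lambda)$ has two rather different parts. In the coercive case $\lambda c\le0$ a comparison principle holds, and there is at most one solution. In the noncoercive case, variational and topological methods give \emph{at least} two solutions for small $\lambda>0$, one of which blows up as $\lambda\to0$. These methods do not exclude further solutions. To our knowledge the exact number has remained unknown, even for the model equation.

We determine this number for small $\lambda$, for the model equation and for a large class of fully nonlinear operators. We start from an idea which Sirakov, Tomei and Zaccur \cite{STZ} used for the Ambrosetti-Prodi problem: if the difference of two solutions changes sign, one of its nodal sets fills at most half of $\Omega$, and this is incompatible with the equation.\medskip

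Here are our hypotheses. Fix $n<p<\infty$, and let $X=\{u\in W^{2,p}(\Omega):u=0\text{ on }\partial\Omega\}$ and $Y=L^p(\Omega)$. Throughout, $M$ is symmetric and measurable, and
\[
0<\mu_1I\le M\le\mu_2I,\qquad c,h\in Y,\qquad c^+\not\equiv0 .
\]
Let $\cM^\pm$ be the Pucci operators with ellipticity constants $0<a_1\le a_2$, let $b\ge0$, and set $\cL^\pm u=\cM^\pm(D^2u)\pm b|Du|$. We write $F[u]=F(x,Du,D^2u)$ and always assume the following.\smallskip

\noindent$\mathbf{(F1)}$ $F(x,\xi,P)$ is measurable in $x$ and positively homogeneous of degree one in $(\xi,P)$. For some modulus of continuity $\omega$ we have $|F(x,0,P)-F(y,0,P)|\le\omega(|x-y|)|P|$, and
\[
\cM^-(P-P')-b|\xi-\xi'|\le F(x,\xi,P)-F(x,\xi',P')\le\cM^+(P-P')+b|\xi-\xi'| .
\]

\noindent$\mathbf{(F2)}$ For each $g\in Y$ there is $Sg\in X$ with $-F[Sg]=g$ and $\|Sg\|_X\le C\|g\|_Y$.\smallskip

Condition (F2) follows from (F1) if $F$ is convex or concave in $(\xi,P)$, by \cite{W}. In particular it holds for linear operators $\mathrm{tr}(A(x)D^2u)+B(x)\cdot Du$ with $A$ continuous and $B$ bounded, for Hamilton-Jacobi-Bellman operators, and for both Pucci operators. For general Isaacs operators it is a restriction, of the same kind as hypotheses $(H_1)$, $(H_2)$ in \cite{NS}.

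By a solution we mean an element of $X$. For the model equation, all weak solutions in $H^1_0\cap L^\infty$ belong to $X$ \cite[Theorem 2.2]{DJ}. Set
\[
Q(\xi)=\langle M(x)\xi,\xi\rangle,\quad \cN[u]=F[u]+Q(Du),\quad G_\lambda(u)=-\cN[u]-\lambda cu,\quad \cR_\lambda=G_\lambda(X).
\]
Thus $(P_\lambda)$ reads $G_\lambda(u)=h$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] Suppose that $c\ge0$ or that $F$ is convex. If $(P_0)$ has a solution $u_0$, there exists $\lambda_0>0$ such that $(P_\lambda)$ has exactly two solutions for $0<\lambda<\lambda_0$. They satisfy
\[
u_{\lambda,1}<u_{\lambda,2}\quad\text{and}\quad u_{\lambda,2}>0\quad\text{in }\Omega,\qquad C^{-1}\le\lambda\max u_{\lambda,2}\le C,
\]
and $u_{\lambda,1}\to u_0$ in $C^1(\overline\Omega)$ as $\lambda\to0$.
\item[(ii)] If $c\ge0$ and $(P_0)$ has no solution, then $(P_\lambda)$ has no solution for small $\lambda>0$.
\item[(iii)] If $F$ is convex and $(P_0)$ has a solution, then $E=\sup\{t:h+tc\in\cR_0\}$ is positive and finite. As $\lambda\to0$, we have $\lambda\max u_{\lambda,2}\to E$, and $\lambda u_{\lambda,2}\to E$ locally uniformly in $\Omega$.
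\end{enumerate}
\end{theorem}

For convex $F$ the count is uniform in $h$, and remains exact at the threshold of solvability.

\begin{theorem}\label{fold}
Suppose that $F$ is convex.
\begin{enumerate}
\item[(i)] For every $\lambda>0$ the set $\cR_\lambda$ is closed and convex in $Y$. For each $h\in Y$ there is $t^*\in\RR$ such that $h+t$ lies in the interior of $\cR_\lambda$ if $t<t^*$, on its boundary if $t=t^*$, and outside it if $t>t^*$.
\item[(ii)] For every $R>0$ there is $\lambda_0>0$ such that, if $0<\lambda<\lambda_0$ and $\|h\|_Y\le R$, then $(P_\lambda)$ has exactly $2$, $1$ or $0$ solutions according as $h$ lies in the interior of $\cR_\lambda$, on its boundary, or outside it. The solutions are ordered. The lower and the upper solution are continuous maps from $\cR_\lambda\cap\{\|h\|_Y\le R\}$ to $C^1(\overline\Omega)$.
\end{enumerate}
\end{theorem}

So $G_\lambda$ folds the preimage of the ball along the preimage of $\partial\cR_\lambda$. The dependence of $\lambda_0$ on $R$ cannot be removed: for $-\Delta u=\lambda u+|Du|^2+h$ and any $\lambda>0$, some $h$ has at least three preimages (Proposition \ref{example}). In the model case with constant $\mu$, the substitution $v=e^{\mu u}$ shows that $E$ is the positive number for which $-\Delta-\mu(h+Ec)$ has principal eigenvalue zero. For $c\equiv1$ it plays the role of the ergodic constant of Lasry and Lions \cite{LL}; see \cite{P} for the limit from the coercive side.\smallskip

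We turn to earlier work. The coercive theory goes back to Boccardo, Murat and Puel \cite{BMP}; see \cite{BM} for uniqueness and \cite{S} for fully nonlinear equations. Nonuniqueness for $\lambda c\gneqq0$ was noticed in \cite{S}. Two solutions were found by Jeanjean and Sirakov \cite{JS} for constant $\mu$, and by Arcoya, De Coster, Jeanjean and Tanaka \cite{ADJT} for variable $\mu$ and $h\gneqq0$; see also Souplet \cite{So}. De Coster and Jeanjean \cite{DJ} removed the sign condition on $h$. They also proved uniqueness at turning points and among nonpositive solutions, studied the blow-up rate for constant $\mu$, and pointed out that a clear picture of the solution set was widely open. Nornberg and Sirakov \cite{NS} extended the existence of two solutions to fully nonlinear operators.

When $c$ changes sign, two solutions were obtained for the Laplacian, either with constant $\mu$ \cite{JR,DF}, or under a ``thick zero set'' condition separating the supports of $c^+$ and $c^-$ \cite{DFJ}. We need neither restriction. On the other hand, \cite{DFJ} allows $\mu$ to change sign, which we do not. None of these papers bounds the total number of solutions in the range where two are found.

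Exact counts are known for operators which are \emph{Lipschitz} in the unknown function and its derivatives. The classical result is that of Ambrosetti and Prodi \cite{AP}. It was extended to linear operators in non-divergence form in \cite{STZ}, and recently to Hamilton-Jacobi-Bellman operators by Pasinato and Sirakov \cite{PS}, who combine the method with degree theory. These results require convexity, and do not allow quadratic growth in the gradient. Theorem \ref{main} covers, for instance, $\cM^-(D^2u)+|Du|^2+\lambda u$, which is neither convex nor concave.\smallskip

In \cite{STZ} the nodal domain argument rests on a theorem of Berestycki, Nirenberg and Varadhan \cite{BNV}: removing a definite portion of the domain raises the principal eigenvalue by a definite amount. This amount depends on a bound for the first-order coefficients. In our problem the difference of two solutions $u,v$ satisfies an equation with drift $M(Du+Dv)$. If one of them is large, the supremum of this drift is at least of order $1/\lambda$, so that theorem gives nothing as $\lambda\to0$.

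In Section \ref{sec2} we show that the drift is large only near $\partial\Omega$, and that there the solution itself provides a barrier. This gives the ordering of solutions (Proposition \ref{order}). A second barrier shows that, if $c\ge0$, no solution lies above a large one (Proposition \ref{top}); this replaces convexity. Comparing with perturbations of a multiple of a solution near the boundary is a familiar device for viscous Hamilton-Jacobi equations, see \cite{LL}. Section \ref{sec3} contains the proofs of the theorems.

Our count is for small $\lambda$, and we do not give an explicit value of $\lambda_0$. If $F$ is not convex and $c$ changes sign, our arguments give ordering and existence, but not the exact number of solutions.

\section{The ordering of solutions}\label{sec2}

The letter $C$ stands for positive constants which may depend on $\Omega,p,F,\mu_1,\mu_2,c$, and on the quantities fixed in the statement at hand. Differential inequalities hold almost everywhere. Convexity of $F$ is not used in this section.

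\subsection{Preliminaries, basic elliptic estimates}

Let $d(x)=\mathrm{dist}(x,\partial\Omega)$, $\Omega_\delta=\{x\in\Omega: d>\delta\}$ and $\Sigma_\delta=\{x\in\Omega:d<\delta\}$. Fix $\delta_0\in(0,1)$ such that $d\in C^{1,1}(\overline{\Sigma_{\delta_0}})$ and $\Omega_\delta$ is a connected $C^{1,1}$-domain for $\delta\le\delta_0$. We write $m(u)=\max_{\overline\Omega}u$ and $\cL_K^\pm u=\cL^\pm u\pm K|Du|$. We use repeatedly that $\cL^+$ is subadditive, $\cL^-$ is superadditive, and $\cL^-(u+v)\le\cL^-u+\cL^+v$.

\begin{theorem}[\cite{W}]\label{solve}
Let $D$ be a bounded $C^{1,1}$-domain, $K\ge0$, $n<q<\infty$ and $g\in L^q(D)$. Each of the equations $\cL^\pm_K\psi=-g$ has a unique solution $\psi\in W^{2,q}(D)$ vanishing on $\partial D$, and $\|\psi\|_{C^1(\overline D)}\le C\|g\|_{L^q(D)}$.
\end{theorem}

A Pucci inequality for a $W^{2,p}$-function is a linear inequality with bounded measurable coefficients. So the following classical estimates apply; (b) and (c) follow from their versions on balls by covering.

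\begin{theorem}[Theorems 9.1, 9.20 and 9.22 in \cite{GT}]\label{classical}
Let $D'\Subset D$ be bounded domains, $K\ge0$, and $y\in W^{2,p}_{\rm loc}(D)\cap C(\overline D)$.
\begin{enumerate}
\item[(a)] If $\cL^+_Ky\ge-g$, then $\max_{\overline D}y\le\max_{\partial D}y^++C\|g\|_{L^n(D)}$.
\item[(b)] If $y\ge0$ and $\cL^-_Ky-Ky\le g$, then $\|y\|_{L^\eps(D')}\le C(\inf_{D'}y+\|g\|_{L^n(D)})$, for some $\eps>0$ independent of $y$ and $g$.
\item[(c)] If $y\ge0$ and $\cL^+_Ky+Ky\ge0$, then $\sup_{D'}y\le C_r\|y\|_{L^r(D)}$ for each $r>0$.
\end{enumerate}
\end{theorem}

The next statement is a consequence of the interior and global $C^{1,\alpha}$-estimates of Nornberg.

\begin{theorem}[\cite{N}]\label{grad}
Let $u\in X$ satisfy $F[u]+sQ(Du)=g$, where $0\le s\le1$ and $\|g\|_Y\le K$. If $\osc_{\Omega_{\delta/2}}u\le K$, then $|Du|\le C(K,\delta)$ in $\Omega_\delta$. If $|u|\le K$ in $\Omega$, then $\|u\|_{C^1(\overline\Omega)}\le C(K)$.
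\end{theorem}

Let $C^1_0$ be the space of functions in $C^1(\overline\Omega)$ which vanish on $\partial\Omega$. By Theorem \ref{classical}(a), the function $Sg$ in (F2) is unique and $\|Sg-Sg'\|_\infty\le C\|g-g'\|_Y$. Since $X$ embeds compactly in $C^1_0$, the map $S:Y\to C_0^1$ is continuous and compact. With Theorem \ref{grad} this gives the following compactness property.\smallskip

\noindent$\mathbf{(K)}$ If $G_{\lambda_k}(u_k)=h_k$, $\lambda_k\to\lambda$, $h_k\to h$ in $Y$, and $u_k\in X$ is bounded in $L^\infty$, then a subsequence of $u_k$ converges in $C^1_0$ to a solution of $G_\lambda(u)=h$.\smallskip

We also use the strong maximum principle and Hopf's lemma, in the following form (see \cite[Section 3]{NS}). If $w\in W^{2,p}(D)$, $w\ge0$ and $\cL^-_Kw\le fw$ in a domain $D$, with $0\le f\in L^p(D)$, then $w\equiv0$ or $w>0$ in $D$. In the second case, if $D=\Omega$, then $w\ge\eps d$ for some $\eps>0$. (Replacing $w$ by $we^\psi$, where $\cL^+_K\psi=-f$, reduces this to the case of bounded coefficients.)

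\begin{lemma}\label{touch}
Let $D\subset\Omega$ be open and $U,V\in W^{2,p}_{\rm loc}(D)$.
\begin{enumerate}
\item[(a)] If $U\ge V$ and $G_\lambda(U)>G_\lambda(V)$ in $D$, then $U>V$ in $D$.
\item[(b)] If $U,V\in X$, $U\ge V$, $U\not\equiv V$ and $G_\lambda(U)\ge G_\lambda(V)$ in $\Omega$, then $U-V\ge\eps d$ for some $\eps>0$.
\item[(c)] Let $\cL$ be $\cL^+$ or $\cL^-$, and let $\mu\ge0$. If $\cL U+\mu|DU|^2<\cL V+\mu|DV|^2$ in $D$, then $U-V$ has no local minimum in $D$.
\end{enumerate}
Part (c) holds in any open subset of $\RR^n$.
\end{lemma}

\begin{proof}
In (a) and (b), the function $w=U-V$ satisfies
\[
\cL^-w-\mu_2|DU+DV|\,|Dw|-|\lambda c|\,w\le G_\lambda(V)-G_\lambda(U).
\]
In (c), it satisfies $\cL^-w-\mu|DU+DV|\,|Dw|<0$. Apply the strong maximum principle and Hopf's lemma, noting that a strict inequality prevents $w$ from being equal to its minimum on a ball.
\end{proof}

\subsection{Two barriers}\label{secbar}

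The following estimate is proved in Section \ref{secapriori}.

\begin{prop}\label{apriori}
Let $\Lambda,R>0$. There is $C$ such that, whenever $0\le\lambda\le\Lambda$, $\|h\|_Y\le R$, $t\ge0$, and $u\in X$ solves $G_\lambda(u)=h+t$,
\[
t+\lambda\|u\|_\infty\le C,\qquad u\ge-C,\qquad m(u)-u\le C(1+|\log d|)\quad\text{in }\Omega.
\]
\end{prop}

In the rest of this subsection $R$ is fixed, $\|h\|_Y\le R$ and $0<\lambda\le1$. Constants do not depend on $\lambda$, on $h$, or on the solutions. Choose $K\ge1$ such that $\lambda\|u\|_\infty\le K$ for all solutions $u$ of $(P_\lambda)$. Then
\[
|\cN[u]|\le f:=1+|h|+K|c|,\qquad \|f\|_Y\le C.
\]

Fix $q\in(n,p)$. By Theorems \ref{solve} and \ref{classical}(a), there is $\eps_0>0$ with the following property. If $0\le g\in Y$ and $\|g\|_{L^q}\le\eps_0$, then the solution $\zeta\in X$ of $\cL^+\zeta=-g$ satisfies
\begin{equation}\label{zeta}
0\le\zeta\le1,\qquad Q(D\zeta)\le1 .
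\end{equation}
H\"older's inequality gives $\|f\chi_{\Sigma_\delta}\|_{L^q}\le C\delta^{1/q-1/p}$. So we can fix $\delta\le\delta_0$, independent of $h$ and $\lambda$, such that
\[
7\|f\chi_{\Sigma_\delta}\|_{L^q}\le\eps_0,\qquad|\Sigma_\delta|\le|\Omega|/4,\qquad c\not\equiv0\ \text{ in }\Omega_\delta .
\]

For a solution $u$ and a function $\zeta$ as above, set $\Phi=m(u)-u+\zeta$. By Proposition \ref{apriori},
\begin{equation}\label{Phi}
0\le\lambda\Phi\le3K\quad\text{in }\Omega,\qquad\Phi\le C\quad\text{in }\Omega_{\delta/2}.
\end{equation}
The same proposition bounds the oscillation of $u$ in $\Omega_{\delta/4}$, so $|Du|\le C$ in $\Omega_{\delta/2}$ by Theorem \ref{grad}. Hence there is a constant $K_1$ such that the difference $w$ of any two solutions satisfies
\begin{equation}\label{diff}
\cL^-_{K_1}w\le-\lambda cw\le\cL^+_{K_1}w\qquad\text{in }\Omega_{\delta/2}.
\end{equation}

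\begin{prop}\label{order}
There is $\lambda_0=\lambda_0(R)>0$ such that, for $0<\lambda<\lambda_0$ and $\|h\|_Y\le R$, any two distinct solutions of $(P_\lambda)$ are strictly ordered in $\Omega$.
\end{prop}

\begin{proof}
Let $u,v$ be solutions. By Lemma \ref{touch}(b) it is enough to show that $w=v-u$ does not change sign. Suppose it does. Exchanging $u$ and $v$ if necessary, we may assume
\begin{equation}\label{half}
|\{w>0\}|\le|\Omega|/2 .
\end{equation}
Take $g=7f\chi_{\Sigma_\delta}$, with the corresponding $\zeta$ and $\Phi$, and define
\[
\Psi=2K+\lambda\Phi,\qquad s=\max_{\overline\Omega}\frac w\Psi>0,\qquad\tau=s\lambda,\qquad V=u+s\Psi .
\]
Then $V\ge v$, with equality at some $\bar x\in\Omega$. Also $\tau\le1$, because $\lambda w\le2K$.

Up to an additive constant, $V$ equals $(1-\tau)u+\tau\zeta$. By (F1), the convexity of $Q$, and \eqref{zeta},
\[
\cN[V]\le(1-\tau)\cN[u]+\tau\big(\cL^+\zeta+Q(D\zeta)\big)\le(1-\tau)\cN[u]+\tau(1-g).
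\]
Since $0<\Psi\le5K$, it follows that
\[
G_\lambda(V)-G_\lambda(u)\ge\tau\big(\cN[u]+g-1-c\Psi\big)\ge\tau(g-6f).
\]
The right-hand side is positive in $\Sigma_\delta$, and $G_\lambda(u)=G_\lambda(v)$. So Lemma \ref{touch}(a) gives $\bar x\in\overline{\Omega_\delta}$.

Set $\tilde w=w/(2Ks)$. By \eqref{Phi}, there is a constant $C_1$ such that
\[
\tilde w(\bar x)\ge1,\qquad\tilde w\le1+C_1\lambda\quad\text{in }\Omega_{\delta/2}.
\]
The function $y=(1+C_1\lambda)^2-(\tilde w^+)^2$ belongs to $W^{2,p}$, is nonnegative in $\Omega_{\delta/2}$, and satisfies $y(\bar x)\le C\lambda$. By \eqref{diff},
\[
\cL^-_{K_1}y=-\cL^+_{K_1}\big((\tilde w^+)^2\big)\le-2\tilde w^+\cL^+_{K_1}\tilde w\le C\lambda|c|\qquad\text{in }\Omega_{\delta/2}.
\]
Theorem \ref{classical}(b) now yields $\|y\|_{L^\eps(\Omega_\delta)}\le C\lambda$. On the other hand $y\ge1$ on $\{w\le0\}\cap\Omega_\delta$, and by \eqref{half} this set has measure at least $|\Omega|/4$. This is a contradiction for small $\lambda$.
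\end{proof}

In that proof the term $\lambda cw$ was an error. In the next one it is the main term, so the barrier must be constant in the interior up to $o(\lambda)$.

\begin{prop}\label{top}
Assume $c\ge0$, and let $e_0>0$. There is $\lambda_0=\lambda_0(R,e_0)>0$ such that, for $0<\lambda<\lambda_0$ and $\|h\|_Y\le R$, problem $(P_\lambda)$ has at most one solution with $\lambda m(u)\ge e_0$.
\end{prop}

\begin{proof}
Suppose $u$ and $v$ are two such solutions. By Proposition \ref{order} we may assume $w=v-u>0$ in $\Omega$.\smallskip

\noindent{\bf Step 1:} The barrier.

Let $\sigma=\mu_1/a_2$ and $\varphi=e^{-\sigma u}$, and define $k$ by $k(1/q-1/p)=3$. By Proposition \ref{apriori} we have $\varphi\le C$ in $\Omega$, and, for small $\lambda$, $u\ge e_0/(2\lambda)$ on $\{d\ge\lambda^k\}$. Hence, for small $\lambda$,
\[
\varphi\le\lambda^3\quad\text{on }\{d\ge\lambda^k\},\qquad\|\varphi f\|_{L^q}\le C\lambda^3 .
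\]
Therefore the function
\[
g=\big(5+(1+\sigma)\lambda^{-2}\varphi\big)f\chi_{\Sigma_\delta}
\]
satisfies $\|g\|_{L^q}\le\eps_0$ for small $\lambda$. With the corresponding $\zeta$ and $\Phi$, set $\Psi=1-\varphi-\lambda^2\Phi$. Then
\begin{equation}\label{Psi}
\Psi<0\quad\text{on }\partial\Omega,\qquad \tfrac12\le1-C_2\lambda^2\le\Psi\le1\quad\text{in }\Omega_{\delta/2},
\end{equation}
for some constant $C_2$ and small $\lambda$.\smallskip

\noindent{\bf Step 2:} For every $s>0$, the function $V=u+s\Psi$ satisfies $G_\lambda(V)<G_\lambda(u)$ in $\Sigma_\delta$.

Put $\tau=s\lambda^2$ and $\ell=1+\tau+s\sigma\varphi$. Then
\[
DV=\ell Du-\tau D\zeta,\qquad D^2V=\ell D^2u-s\sigma^2\varphi\,Du\otimes Du-\tau D^2\zeta .
\]
By (F1) and the choice of $\sigma$,
\[
F[V]\ge\ell F[u]-s\sigma\varphi\,\mu_1|Du|^2+\tau g .
\]
Convexity and homogeneity of $Q$ give $Q(\xi-\tau\xi')\ge Q(\xi)/(1+\tau)-\tau Q(\xi')$. Since $\ell^2/(1+\tau)\ge\ell+s\sigma\varphi$, we get
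\[
Q(DV)\ge(\ell+s\sigma\varphi)\,Q(Du)-\tau .
\]
Adding the last two inequalities, $\cN[V]\ge\ell\cN[u]+\tau(g-1)$. Moreover $\lambda c\Psi\ge-c\varphi-3K\lambda^2c$, by \eqref{Phi} and $c\ge0$. Thus
\begin{align*}
G_\lambda(u)-G_\lambda(V)&\ge-(\tau+s\sigma\varphi)f+\tau(g-1)-sc\varphi-3K\tau c\\
&\ge\tau\big(g-4f-(1+\sigma)\lambda^{-2}\varphi f\big),
\end{align*}
which is positive in $\Sigma_\delta$.\smallskip

\noindent{\bf Step 3:} Conclusion.

The set $\{\Psi\ge0\}$ is a compact subset of $\Omega$. So the infimum $s$ of $w/\Psi$ over $\{\Psi>0\}$ is positive and is attained at some $\bar x\in\Omega$. For this $s$ we have $V\le v$ in $\Omega$, with equality at $\bar x$. Step 2 and Lemma \ref{touch}(a) give $\bar x\in\overline{\Omega_\delta}$.

By \eqref{Psi} and \eqref{diff}, the function $y=w/s-1+C_2\lambda^2$ satisfies
\[
y\ge0\quad\text{and}\quad\cL^-_{K_1}y\le-\lambda c/2\quad\text{in }\Omega_{\delta/2},\qquad y(\bar x)\le C_2\lambda^2 .
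\]
Let $\eta$ solve $\cL^-_{K_1}\eta=-c/2$ in $\Omega_{\delta/2}$, with zero boundary values. This function does not depend on $\lambda$, and it is positive by the strong maximum principle. By comparison $y\ge\lambda\eta$. Hence $\lambda\min_{\overline{\Omega_\delta}}\eta\le C_2\lambda^2$, which is false for small $\lambda$.
\end{proof}

\begin{lemma}\label{positive}
There is $K_2=K_2(R)$ such that every solution of $(P_\lambda)$ with $m(u)\ge K_2$ is positive in $\Omega$.
\end{lemma}

\begin{proof}
Fix a ball $B\Subset\Omega$, and let $\psi,\eta\in X$ solve $\cL^+\psi=-f$ and $\cL^-\eta=-\chi_B$. Then $0\le\psi\le Cd$ and $\eta\ge d/C$. We have $\cL^-(u+\psi)\le0$ in $\Omega$, and $u+\psi\ge m(u)-C$ in $B$ by Proposition \ref{apriori}. If $m(u)\ge C$, comparison in $\Omega\setminus\overline B$ gives $u+\psi\ge(m(u)-C)\,\eta/\max\eta$ in $\Omega$. The claim follows.
\end{proof}

\subsection{Supersolutions and the range of $G_\lambda$}

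Obtaining two solutions from a strict supersolution by degree theory is standard in this subject, see \cite{DJ,NS}. We include a proof, since we need it without a sign condition on $c$.

\begin{prop}\label{degree}
Let $\lambda\ge0$ and $z\in X$, and suppose $G_\lambda(z)=h+g$ with $g\ge0$, $g\not\equiv0$. Then for all $h'$ in a neighbourhood of $h$ in $Y$, the equation $G_\lambda(u)=h'$ has a solution $u\le z$. If $\lambda>0$, it also has a solution with $u\not\le z$.
\end{prop}

\begin{proof}
The solutions of $G_\lambda(u)=h$ are the fixed points in $C^1_0$ of the compact map $T_hu=S(Q(Du)+\lambda cu+h)$. The set $\cO=\{u\in C^1_0:\inf_\Omega(z-u)/d>0\}$ is open, and its closure is $\{u\in C_0^1:u\le z\}$. For $0\le s\le1$ let
\[
T^su=S\big(sQ(Du)+s\lambda cu+h_s\big),\qquad h_s=sh-(1-s)(F[z]+g).
\]
Let $u\in\overline\cO$ be a fixed point of $T^s$. Then $w=z-u\ge0$ satisfies
\[
F[z]-F[u]+s\big(Q(Dz)-Q(Du)\big)+s\lambda cw=-g .
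\]
So $w\not\equiv0$, and $u\in\cO$ by Hopf's lemma.

We next bound $u$. By homogeneity, $G_{s\lambda}(su)=sh_s$, so $su\ge-C$ by Proposition \ref{apriori}. As $u\le z$, we get $|su|\le C$, and therefore $\cL^-u\le C\lambda|c|+|h_s|$. Theorem \ref{classical}(a) gives $u\ge-C$, and Theorem \ref{grad} bounds $u$ in $C^1_0$, uniformly in $s$.

The map $T^0$ is constant. Its value $u^0$ satisfies $\cL^-(z-u^0)\le-g$, so $u^0\in\cO$. Since $T^1=T_h$, we conclude that for every large ball $\mathcal B$ of $C^1_0$ centred at $0$,
\[
\deg(I-T_h,\cO\cap\mathcal B,0)=1 .
\]
By compactness, $T_{h'}$ has no fixed point on the boundary of $\cO\cap\mathcal B$ when $h'$ is close to $h$. So the degree is also $1$ for such $h'$, which gives the first solution.

Now let $\lambda>0$. By Proposition \ref{apriori} and Theorem \ref{grad}, the fixed points of $T_{h'+t}$, for $t\ge0$ and $\|h'-h\|_Y\le1$, form a bounded set, and there are none for large $t$. Thus $\deg(I-T_{h'},\mathcal B,0)=0$ if $\mathcal B$ was chosen large enough. Hence $T_{h'}$ has a fixed point in $\mathcal B\setminus\overline\cO$.
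\end{proof}

\begin{lemma}\label{zero}
The map $G_0$ is injective on $X$, the set $\cR_0$ is open, and $G_0^{-1}:\cR_0\to L^\infty(\Omega)$ is locally bounded.
\end{lemma}

\begin{proof}
Injectivity follows from Theorem \ref{classical}(a), applied to the difference of two solutions. Let $G_0(u_0)=h$, and let $\eta\in X$ solve $\cL^+_K\eta=-1$ with $K=2\mu_2\|Du_0\|_\infty$. For small $\eps>0$, the function $z=u_0+\eps\eta$ satisfies $G_0(z)\ge h+\eps-C\eps^2>h$. By Proposition \ref{degree}, a neighbourhood of $h$ lies in $\cR_0$, and $G_0^{-1}\le z$ there. The lower bound is in Proposition \ref{apriori}.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}\label{secapriori}

The idea is that the interior oscillation of $u$ grows sublinearly with $\|\cN[u]\|_Y$. We combine the two half-Harnack inequalities for different exponentials of $u$, as in \cite{NS}. We do so on small balls whose radius is adapted to the $L^p$-norm of the data, as in the optimized Harnack inequality of Sirakov and Souplet \cite{SS}.

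If $|\cN[U]|\le g$, then
\begin{equation}\label{two}
\cL^-U+\mu_1|DU|^2\le g,\qquad\cL^+U+\mu_2|DU|^2\ge-g .
\end{equation}
For $0<s\le1$, these inequalities are preserved when $U$ and $g$ are replaced by $U(y+sx)$ and $s^2g(y+sx)$. If $\cL^+\psi=-g$, they imply, respectively,
\begin{align}
\cL^-(U+\psi)+\tfrac{\mu_1}2|D(U+\psi)|^2&\le\mu_1|D\psi|^2,\label{sup}\\
\cL^+(U-\psi)+2\mu_2|D(U-\psi)|^2&\ge-2\mu_2|D\psi|^2.\label{sub}
\end{align}

\begin{lemma}\label{local}
Let $U\in W^{2,p}$ and $0\le g\in L^p$ on the ball considered.
\begin{enumerate}
\item[(a)] If \eqref{two} holds in $B_4$ and $\|g\|_{L^p(B_4)}\le1$, then $\osc_{B_1}U\le C$.
\item[(b)] If $\cL^-U+\mu_1|DU|^2\le-H+g$ in $B_1$ for some $H\in\RR$, then $H\le C_0(1+\|g\|^2_{L^p(B_1)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ solve $\cL^+\psi=-g$ in the ball, with zero boundary values.

(a) Here $\|\psi\|_{C^1}\le C$. Put $\alpha=\mu_1/(2a_2)$ and $\beta=2\mu_2/a_1$. By \eqref{sup} and \eqref{sub}, the functions $W_1=e^{\alpha(U+\psi)}$ and $W_2=e^{\beta(U-\psi)}$ satisfy $\cL^-W_1\le CW_1$ and $\cL^+W_2\ge-CW_2$. Apply Theorem \ref{classical}(b) to $W_1$, and Theorem \ref{classical}(c), with $r=\eps\alpha/\beta$, to $W_2$. This gives
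\[
\sup_{B_1}e^{\eps\alpha U}\le C\int_{B_2}e^{\eps\alpha U}\le C\inf_{B_2}e^{\eps\alpha U}.
\]

(b) The left-hand side of \eqref{sup} is now at most $-H+C\|g\|^2_{L^p}$. Let $\phi=k\log(1-|x|^2)$. For a large fixed $k$, the expression $\cL^-\phi+\frac{\mu_1}2|D\phi|^2$ is nonnegative for $1/2\le|x|<1$, so it is at least $-C$ in $B_1$. The function $U+\psi-\phi$ has a minimum in $B_1$. By Lemma \ref{touch}(c), we must have $-H+C\|g\|_{L^p}^2\ge-C$.
\end{proof}

\begin{lemma}\label{global}
Let $\gamma=p/(2p-n)<1$. If $u\in X$, $A\ge1$ and $\|\cN[u]\|_Y\le A$, then
\[
u\ge-CA^\gamma,\qquad m(u)-u\le C(A^\gamma+|\log d|)\qquad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
Let $g=|\cN[u]|$. For $y\in\Omega$ and $s=\min\{A^{-\gamma},d(y)/4\}$, the function $s^2g(y+sx)$ has norm at most $s^{2-n/p}A\le1$ in $L^p(B_4)$. So $\osc_{B_s(y)}u\le C$, by Lemma \ref{local}(a).

Fix $x_0\in\Omega_{\delta_0}$. Any $x\in\Omega$ can be joined to $x_0$ by first following the inner normal up to $\overline{\Omega_{\delta_0}}$, and then a path of bounded length in this set. Such a curve is covered by a chain of at most $C(A^\gamma+|\log d(x)|)$ of the above balls. Hence
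\begin{equation}\label{chain}
|u(x)-u(x_0)|\le C(A^\gamma+|\log d(x)|).
\end{equation}

We treat the strip $\Sigma_\rho$ with barriers, where $\rho=\kappa/A$ and $\kappa\le\delta_0$ is to be chosen. Let $\psi\in X$ solve $\cL^+\psi=-g$. Then $|D\psi|\le CA$, so $0\le\psi\le C$ in $\Sigma_\rho$. The right-hand sides of \eqref{sup} and \eqref{sub} are at most $C_1A^2$ in absolute value.

Let $\phi_+=kA^2d(2\rho-d)$, with $k=(C_1+1)/a_1$. For a small fixed $\kappa$, we have in $\Sigma_\rho$
\[
\cL^+\phi_++2\mu_2|D\phi_+|^2\le A^2\big(-2a_1k+Ck\kappa+8\mu_2k^2\kappa^2\big)<-C_1A^2,\qquad0\le\phi_+\le C .
\]
By Lemma \ref{touch}(c), $u-\psi-\phi_+$ attains its maximum over $\overline{\Sigma_\rho}$ on $\partial\Sigma_\rho$. Therefore
\begin{equation}\label{up}
m(u)\le\max_{\{d\ge\rho\}}u^++C .
\end{equation}

Let $\phi_-=k'\log(1-d/\rho)$. For a large fixed $k'$, we have in $\Sigma_\rho$
\[
\cL^-\phi_-+\tfrac{\mu_1}2|D\phi_-|^2\ge\big(\tfrac{\mu_1}2k'^2-Ck'\big)(\rho-d)^{-2}>C_1A^2 .
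\]
The function $u+\psi-\phi_-$ vanishes on $\partial\Omega$, tends to $+\infty$ as $d\to\rho$, and has no local minimum in $\Sigma_\rho$. So it is nonnegative, and
\begin{equation}\label{down}
u\ge-C\qquad\text{on }\{d\le\rho/2\}.
\end{equation}

Since $\log A\le CA^\gamma$, estimate \eqref{chain} shows that the oscillation of $u$ on $\{d\ge\rho/2\}$ is at most $CA^\gamma$. With \eqref{down} this gives $u\ge-CA^\gamma$ in $\Omega$. With \eqref{up} it then gives $m(u)\le u(x_0)+CA^\gamma$. We conclude by \eqref{chain}.
\end{proof}

We can now prove the proposition. Let $N=\|u\|_\infty$ and $J=1+t+\lambda N$. Then $\|\cN[u]\|_Y\le CJ$. By Lemma \ref{global}, all the assertions follow once $J$ is bounded. Suppose that $J\to\infty$ along a sequence of admissible $(\lambda,h,t,u)$.

Choose $y\in\Omega$ such that $c_0:=c(y)>0$ and the mean value of $|c-c_0|^p$ over $B_s(y)$ tends to zero with $s$. This is possible by the Lebesgue differentiation theorem, since $c^+\not\equiv0$. Put $c_1=\min\{c_0,1\}$. As $N\le m(u)+\|u^-\|_\infty$, Lemma \ref{global} gives $|u-N|\le CJ^\gamma$ in a fixed neighbourhood of $y$. In this neighbourhood,
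\[
\cN[u]=-\lambda cu-t-h\le-c_1(J-1)+J|c-c_0|+CJ^\gamma|c|+|h| .
\]
Fix $H>0$ and let $s=(H/J)^{1/2}$. For large $J$, the function $U(x)=u(y+sx)$ satisfies in $B_1$
\[
\cL^-U+\mu_1|DU|^2\le-c_1H(1-1/J)+g,
\]
where
\[
g(x)=\big(H|c-c_0|+CHJ^{\gamma-1}|c|+s^2|h|\big)(y+sx).
\]
We have $\|g\|_{L^p(B_1)}\to0$, by the choice of $y$, by $\gamma<1$, and because the last term has norm at most $s^{2-n/p}R$. Lemma \ref{local}(b) yields $c_1H\le C_0$. Since $H$ is arbitrary, this is a contradiction. \qed

\section{Proof of Theorems \ref{main} and \ref{fold}}\label{sec3}

If $F$ is convex, then for $u,v\in X$ and $0<\theta<1$,
\begin{equation}\label{concave}
G_\lambda\big((1-\theta)u+\theta v\big)\ge(1-\theta)G_\lambda(u)+\theta G_\lambda(v)+\theta(1-\theta)Q(Du-Dv).
\end{equation}
The last term is nonnegative, and it vanishes identically only if $u=v$. As in \cite{STZ}, ordering and convexity together exclude three preimages.

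\begin{prop}\label{three}
Let $F$ be convex, $\|h\|_Y\le R$ and $0<\lambda<\lambda_0(R)$, with $\lambda_0$ as in Proposition \ref{order}. Then $(P_\lambda)$ has at most two solutions.
\end{prop}

\begin{proof}
Three solutions could be labelled so that $u_1<u_2<u_3$. Set $z_\theta=(1-\theta)u_1+\theta u_3$, and let $\theta$ be the least number in $[0,1]$ such that $z_\theta\ge u_2$. Clearly $\theta>0$. By Lemma \ref{touch}(b) we have $u_3-u_2\ge\eps d$, while $u_3-u_1\le Cd$; so $\theta<1$. By \eqref{concave}, $G_\lambda(z_\theta)\ge h$ and $G_\lambda(z_\theta)\not\equiv h$. Lemma \ref{touch}(b) then gives $z_\theta-u_2\ge\eps'd$, which contradicts the minimality of $\theta$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{fold}.}
(i) Proposition \ref{degree} shows that, for every $\lambda\ge0$,
\begin{equation}\label{mono}
h'\in\cR_\lambda,\quad h\le h',\quad h\not\equiv h'\qquad\Longrightarrow\qquad h\in\operatorname{int}\cR_\lambda .
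\end{equation}
Together with \eqref{concave}, this proves that $\cR_\lambda$ is convex for every $\lambda\ge0$. For $\lambda>0$ it is closed, by Proposition \ref{apriori} and (K).

Since $0\in\cR_\lambda$, the constant function $-1$ is an interior point. We have $h+t\le(h+t+1)^+-1$, and the right-hand side tends to $-1$ in $Y$ as $t\to-\infty$. So $h+t\in\cR_\lambda$ for very negative $t$. By Proposition \ref{apriori}, $h+t\notin\cR_\lambda$ for large $t$. The number $t^*=\max\{t:h+t\in\cR_\lambda\}$ has the stated properties, by \eqref{mono}.

(ii) Suppose $(P_\lambda)$ has two distinct solutions. By \eqref{concave}, their midpoint is an admissible $z$ in Proposition \ref{degree}, so $h\in\operatorname{int}\cR_\lambda$. Hence each point of $\partial\cR_\lambda$ has exactly one preimage. (Convexity is used in the same way at the turning points in \cite{DJ,NS}.)

If $h\in\operatorname{int}\cR_\lambda$, then $h+\eps=G_\lambda(z)$ for some $\eps>0$ and $z\in X$. Proposition \ref{degree} gives two solutions. By Propositions \ref{order} and \ref{three} they are ordered and there are no others.

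It remains to prove continuity. Let $h_k\to h$ in $\cR_\lambda\cap\{\|h\|_Y\le R\}$. By Proposition \ref{apriori} and (K), the corresponding solutions converge along subsequences to solutions for $h$. This suffices if $h\in\partial\cR_\lambda$. Otherwise, take $z$ as above and $\cO$ as in the proof of Proposition \ref{degree}. For large $k$, the lower solution for $h_k$ lies in $\overline\cO$ and the upper one lies outside $\overline\cO$. No solution for $h$ lies on $\partial\cO$. So the two limits are distinct, and they are, respectively, the lower and the upper solution for $h$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
(i) By Lemma \ref{zero}, there are $\eps>0$ and $z\in X$ with $G_0(z)=h+\eps(1+|c|)$. If $\lambda\|z\|_\infty\le\eps$, then $G_\lambda(z)\ge h+\eps$. So for small $\lambda>0$, Proposition \ref{degree} provides two solutions, one of which is below $z$.

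By Lemma \ref{zero} again, $h$ has a neighbourhood $\mathcal U\subset\cR_0$ on which $G_0^{-1}$ is bounded in $L^\infty$, say by $K_0$. Any solution $u$ of $(P_\lambda)$ satisfies $G_0(u)=h+\lambda cu$, and by Proposition \ref{apriori},
\[
\|\lambda cu\|_Y\le\lambda(m(u)+C)\|c\|_Y .
\]
Hence there is $e_0>0$ such that, for small $\lambda$, every solution satisfies
\begin{equation}\label{dich}
\|u\|_\infty\le K_0\qquad\text{or}\qquad\lambda m(u)\ge e_0 .
\end{equation}

Solutions of the first kind are bounded in $C^1_0$, by Theorem \ref{grad}. So the difference $w$ of two of them satisfies $\cL^+_C(\pm w)\ge-\lambda|c||w|$ in $\Omega$. Theorem \ref{classical}(a) gives $\|w\|_\infty\le C\lambda\|w\|_\infty$, and thus $w=0$ for small $\lambda$. The solution below $z$ is of the first kind when $\lambda$ is small. Therefore there is exactly one solution of the first kind, and at least one of the second kind.

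There is only one of the second kind: this follows from Proposition \ref{top} if $c\ge0$, and from Proposition \ref{three} if $F$ is convex. Call the two solutions $u_{\lambda,1}$ and $u_{\lambda,2}$. They are strictly ordered by Proposition \ref{order}, and $u_{\lambda,2}>0$ by Lemma \ref{positive}. The bounds on $\lambda\max u_{\lambda,2}$ come from \eqref{dich} and Proposition \ref{apriori}. Finally, $u_{\lambda,1}\to u_0$ by (K) and the injectivity of $G_0$.

(ii) Suppose $u_k$ solves $(P_{\lambda_k})$, with $0<\lambda_k\to0$. If $m(u_k)$ is bounded, Proposition \ref{apriori} and (K) give a solution of $(P_0)$. If not, some $u_k$ is positive, by Lemma \ref{positive}. Then $G_0(u_k)=h+\lambda_kcu_k$, where $\lambda_kcu_k\gneqq0$, and $(P_0)$ has a solution by Proposition \ref{degree}. In both cases we reach a contradiction.

(iii) Let $\lambda_k\to0$ be any sequence along which $\lambda_km(u_k)$ converges, where $u_k=u_{\lambda_k,2}$. Its limit $e$ is positive and finite, by (i). By Proposition \ref{apriori}, $\lambda_ku_k\to e$ boundedly and locally uniformly in $\Omega$. Hence
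\[
G_0(u_k)=h+\lambda_kcu_k\to h+ec\qquad\text{in }Y .
\]
Since $u_k$ is unbounded, Lemma \ref{zero} shows that $h+ec\in\overline{\cR_0}\setminus\cR_0$. The set $\cR_0$ is open and convex and contains $h$. So $h+tc\in\cR_0$ for $0\le t<e$, and $h+tc\notin\cR_0$ for $t\ge e$. That is, $e=E$, whatever the sequence. \qed

\medskip
We end by showing that Theorem \ref{fold}(ii) cannot hold on all of $Y$.

\begin{prop}\label{example}
Let $F=\Delta$, $M=I$ and $c\equiv1$. For every $\lambda>0$ there is $h\in Y$ for which $(P_\lambda)$ has at least three solutions, two of which are not ordered.
\end{prop}

\begin{proof}
Choose $k\ge2$ such that the $k$-th Dirichlet eigenvalue of $-\Delta$ exceeds $\lambda$. Take $\eta_1,\dots,\eta_k\in C_c^\infty(\Omega)$ with disjoint supports, each equal to $1$ on some open ball. Take $0\le z\in C_c^\infty(\Omega)$, supported in the union of these balls and equal to $1$ on a smaller ball inside each of them.

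The operator $-\Delta-2s\,Dz\cdot D$ is self-adjoint in $L^2(e^{2sz}dx)$. By the min-max principle its $k$-th Dirichlet eigenvalue is continuous in $s$. Testing with the span of the $\eta_j$ shows that it is at most $Ce^{-2s}$ for $s\ge0$. So it equals $\lambda$ for some $s>0$.

Let $w\in X$ be a corresponding eigenfunction. It changes sign, since $k\ge2$. Expanding the square gives
\[
G_\lambda(sz+w)=G_\lambda(sz-w)=G_\lambda(sz)-|Dw|^2=:h .
\]
The solutions $sz\pm w$ are not ordered, and neither is below $sz$. Proposition \ref{degree} gives a third solution, which is below $sz$.
\end{proof}

\end{document}
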